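\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\tp}{{\rm TP}}
\newcommand{\tc}{{\rm TC}}
\newcommand{\ep}{\varepsilon}
\newcommand{\1}{\mathbf{1}}

\begin{document}

\title{\LARGE Transportation cost spaces without isometric copies of
$\ell_1$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note concerns $\ell_1$-subspaces of transportation cost
(Lipschitz-free) spaces. Answering a question of C\'uth and Johanis
(2017), Ostrovska and Ostrovskii (2019) found an infinite uniformly
discrete metric space whose transportation cost space has no subspace
isometric to $\ell_1$. We prove their theorem directly from the
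definition of the norm, using two elementary estimates and a dimension
count. The proof needs no optimal plans, no duality, and no
disjointness of supports. The method also covers the original examples
of Ostrovska and Ostrovskii and all six metric spaces proposed by
C\'uth and Johanis.
\end{abstract}

\section{Introduction}

\subsection{Definitions}

Given a metric space $(M,d)$, write $\tp(M)$ for the vector space of
finitely supported functions $f:M\to\mathbb{R}$ whose values add up to
zero. Its elements are called {\it transportation problems}: the
positive part $f^+=\max\{f,0\}$ is the supply and the negative part
$f^-=\max\{-f,0\}$ is the demand. A {\it transportation plan} for $f$
is a representation
\begin{equation}\label{E:Plan}
f=\sum_{k=1}^m a_k(\1_{x_k}-\1_{y_k}),\qquad a_k\ge0,\quad x_k,y_k\in M,
\end{equation}
where $\1_x$ is the indicator function of $\{x\}$. Its {\it cost} is
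$\sum_k a_kd(x_k,y_k)$. The infimum of the costs of all plans for $f$
is denoted by $\|f\|_\tc$. This is a norm on $\tp(M)$, and the
corresponding completion is the {\it transportation cost space}
$\tc(M)$.

The space $M$ is {\it uniformly discrete} if its nonzero distances are
bounded away from zero. We write $\|f\|_1=\sum_x|f(x)|$, and call a
nonnegative function $u$ with $\|u\|_1=1$ a {\it probability vector}.

\subsection{Statement of results}

C\'uth and Johanis \cite[Question 2]{CJ17} asked whether $\tc(M)$ has a
subspace isometric to $\ell_1$ for every infinite uniformly discrete
$M$. Ostrovska and Ostrovskii \cite[Theorem 3.1]{OO19} showed that the
answer is no. Section \ref{S:Main} contains a short self-contained
proof of their result, stated here as Theorem \ref{T:Main}.

The idea is to use a metric on $\mathbb{N}$ in which all nonzero
distances exceed $1$, but are close to $1$ as soon as one of the two
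points is large. Two problems $f$ and $g$, each with total supply $1$,
then cost more than $1$ apiece. If $g$ is supported far out, however,
we can send {\it all} of the supply of $f$ to the demand of $g$, and
vice versa, at a total cost as close to $2$ as we like.

Section \ref{S:Other} is not needed for Theorem \ref{T:Main}. It shows
that the same argument handles all the metrics in the proof of
\cite[Theorem 3.1]{OO19} and in \cite[Remark 10]{CJ17}.

\subsection{Historical remarks}

The proof in \cite{OO19} uses the metric $h(\min\{i,j\})$, where
$h:\mathbb{N}\to(1,2)$ is strictly increasing. It introduces infinite
transportation plans and, after three rounds of modifying an arbitrary
plan, describes optimal ones in terms of a median of the support. It
then shows that vectors isometrically equivalent to the unit vector
basis of $\ell_1$ are disjointly supported, and compares the optimal
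plans for two of them with that for their sum.

Later, the same authors \cite[Theorem 2.1]{OO20} characterized the
spaces $M$ for which $\tc(M)$ contains $\ell_1$ isometrically, in terms
of minimum weight perfect matchings. This more general theorem, which
we do not reprove, reduces each example of \cite[Remark 10]{CJ17} to an
inequality involving four points. The work then lies in the necessity
part of the characterization. There one finds, for each basis vector, a
pair of points carrying a fixed amount of product in optimal plans for
a sequence of its finitely supported approximations, and argues
according to whether these pairs are disjoint or share a point. The
approximation step can now be replaced by a theorem of Aliaga,
Perneck\'a, and Smith \cite[Corollary 3.7]{APS24}, by which every
element of $\tc(M)$ has an optimal, possibly infinite, plan when $M$ is
uniformly discrete.

Several ingredients below come from this earlier work. The metric
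\eqref{E:Metric} is listed in \cite[Remark 10]{CJ17}, and its
transportation cost space was shown to have no isometric copy of
$\ell_1$ in \cite{OO20}. It was also used in \cite[Theorem 4.1]{DMQR23}
for a related problem about $c_0$. The identification of $\tc(M)$ with
a hyperplane of $\ell_1$ is as in \cite{OO19}. The idea of rerouting
the product between a fixed problem and a distant one is present in
both \cite{OO19} and \cite{OO20}. Weights satisfying \eqref{E:Weights}
occur in \cite[Lemma 4]{CJ17}, and Lemma \ref{L:Upper} uses the
standard product coupling.

The simplification comes from giving the two problems the same total
supply and exchanging all of it. One then never needs to know how
either problem is solved optimally, and infinite supports require no
separate treatment. Taking the distant problem to be a linear
combination of basis vectors removes the need to study their supports.

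\section{On the absence of $\ell_1$-subspaces in $\tc(M)$}\label{S:Main}

\begin{theorem}[\cite{OO19}]\label{T:Main}
For some infinite uniformly discrete metric space $M$, no subspace of
$\tc(M)$ is isometric to $\ell_1$.
\end{theorem}

\begin{proof}
Let $M=\mathbb{N}$ with
\begin{equation}\label{E:Metric}
d(i,j)=1+\frac1{\max\{i,j\}}\qquad(i\ne j).
\end{equation}
These numbers lie between $1$ and $2$, so $d$ is a uniformly discrete
metric.

If nonnegative weights $w_i$ satisfy
\begin{equation}\label{E:Weights}
w_i+w_j\le d(i,j)\qquad(i\ne j),
\end{equation}
then, for every $f\in\tp(M)$,
\begin{equation}\label{E:Basic}
\sum_i w_i|f(i)|\le\|f\|_\tc.
\end{equation}
Indeed, the left-hand side is a seminorm whose value at $\1_x-\1_y$ is
at most $d(x,y)$, so its value at $f$ is at most the cost of any plan
\eqref{E:Plan}.

The choice $w_i=\frac12$ gives $\frac12\|f\|_1\le\|f\|_\tc$, and the
identity $f=\sum_if(i)(\1_i-\1_1)$ gives $\|f\|_\tc\le2\|f\|_1$. Hence
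$\tc(M)$ is the space of all zero-sum sequences in $\ell_1$, with an
equivalent norm, and \eqref{E:Basic} extends to it by continuity.

\begin{lemma}\label{L:Lower}
If $f\in\tc(M)$ and $\|f\|_1=2$, then $\|f\|_\tc>1$.
\end{lemma}

\begin{proof}
Choose $K$ with $\sum_{i\le K}|f(i)|>\sum_{i>K}|f(i)|$. Put
$w_i=\frac12+\frac1{2K}$ for $i\le K$ and $w_i=\frac12-\frac1{2K}$ for
$i>K$. The sum $w_i+w_j$ equals $1+\frac1K$ if $i,j\le K$, and is at
most $1$ otherwise. Thus \eqref{E:Weights} holds, and \eqref{E:Basic}
yields
\[
\|f\|_\tc\ge1+\frac1{2K}\Big(\sum_{i\le K}|f(i)|-\sum_{i>K}|f(i)|\Big)>1.
\qedhere
\]
\end{proof}

\begin{lemma}\label{L:Upper}
If $u$ and $v$ are probability vectors and one of them vanishes on
$\{1,\dots,N\}$, then $\|u-v\|_\tc\le1+\frac1N$.
\end{lemma}

\begin{proof}
Apply the triangle inequality to the absolutely convergent series
\begin{equation}\label{E:Product}
u-v=\sum_{i,j}u(i)v(j)(\1_i-\1_j).
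\end{equation}
The coefficients add up to $1$. In each nonzero term $\max\{i,j\}>N$,
and so $\|\1_i-\1_j\|_\tc\le d(i,j)\le1+\frac1N$.
\end{proof}

Assume now that $T:\ell_1\to\tc(M)$ is a linear isometric embedding,
and let $\{e_n\}_{n=1}^\infty$ be the unit vector basis of $\ell_1$.
Let $f$ be a multiple of $Te_1$ with $\|f\|_1=2$. By Lemma
\ref{L:Lower}, there is $N\in\mathbb{N}$ with $\|f\|_\tc>1+\frac2N$.

The span of $Te_2,\dots,Te_{N+2}$ has dimension $N+1$, so it contains a
vector $g$ with $g(1)=\dots=g(N)=0$ and $\|g\|_1=2$. Since $T$ is an
isometry, $\|f+g\|_\tc=\|f\|_\tc+\|g\|_\tc$. Since $f$ and $g$ have
zero sums, $f^+,f^-,g^+,g^-$ are probability vectors. The two lemmas
therefore give
\[
\begin{split}
2+\frac2N&<\|f\|_\tc+\|g\|_\tc=\|f+g\|_\tc\\
&\le\|f^+-g^-\|_\tc+\|g^+-f^-\|_\tc\le2+\frac2N,
\end{split}
\]
a contradiction.
\end{proof}

\section{On other metric spaces with the same property}\label{S:Other}

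The metric \eqref{E:Metric} equals $\frac12+\frac12+\frac1n$ at a pair
$k<n$. The argument still works when the summands $\frac12$ depend on
the points.

\begin{proposition}\label{P:General}
Let $M=(\mathbb{N},d)$ be a metric space such that
\[
d(k,n)=c_k+c_n+r_n\qquad(k<n),
\]
where $c_n\ge0$, $\liminf_n c_n>0$, $r_n>0$, and $\lim_n r_n=0$. If
$0\ne f\in\tc(M)$, then every infinite-dimensional subspace $Y$ of
$\tc(M)$ contains a vector $g$ with
$\|f+g\|_\tc<\|f\|_\tc+\|g\|_\tc$. In particular, no subspace of
$\tc(M)$ is isometric to $\ell_1$.
\end{proposition}

\begin{proof}
For a sequence $z$, put $p(z)=\sum_ic_i|z(i)|$. For every sufficiently
large $K$, the number
\[
\ep=\tfrac12\min\Big\{r_1,\dots,r_K,\ \inf_{i>K}c_i\Big\}
\]
is positive. The weights $w_i=c_i+\ep$ for $i\le K$ and $w_i=c_i-\ep$
for $i>K$ satisfy \eqref{E:Weights}, and $w_i\ge\max\{\ep,c_i/2\}$.
Inequality \eqref{E:Basic} holds for them on $\tp(M)$, since its proof
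did not depend on the metric. Also, $d(1,i)\le C(1+c_i)$ for some
constant $C$. As in Section \ref{S:Main}, it follows that $\|z\|_\tc$
is equivalent to $\|z\|_1+p(z)$ on $\tp(M)$. Thus $\tc(M)$ consists of
the zero-sum sequences $z$ with $\|z\|_1+p(z)<\infty$, and
\eqref{E:Basic} extends to all of them.

For $0\ne z\in\tc(M)$, a sufficiently large $K$ gives
\begin{equation}\label{E:Lower2}
\|z\|_\tc\ge p(z)+\ep\Big(\sum_{i\le K}|z(i)|-\sum_{i>K}|z(i)|\Big)>p(z).
\end{equation}
Next, set $\rho_N=\sup_{n>N}r_n$. If $u,v$ are probability vectors with
$p(u),p(v)<\infty$ and one of them vanishes on $\{1,\dots,N\}$, then
\eqref{E:Product} gives
\begin{equation}\label{E:Upper2}
\|u-v\|_\tc\le\sum_{i,j}u(i)v(j)(c_i+c_j+\rho_N)=p(u)+p(v)+\rho_N.
\end{equation}

By homogeneity, we may assume that $\|f\|_1=2$. Using \eqref{E:Lower2},
choose $N$ with $p(f)+2\rho_N<\|f\|_\tc$. Then choose $g\in Y$ which
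vanishes on $\{1,\dots,N\}$ and has $\|g\|_1=2$. Applying
\eqref{E:Upper2} to $f^+-g^-$ and $g^+-f^-$, and \eqref{E:Lower2} to
$g$, we obtain
\[
\|f+g\|_\tc\le p(f)+p(g)+2\rho_N<\|f\|_\tc+\|g\|_\tc.
\]
A linear isometric embedding $T:\ell_1\to\tc(M)$ would contradict this
for $f=Te_1$ and $Y={\rm span}\{Te_n:n\ge2\}$.
\end{proof}

\begin{example}
Proposition \ref{P:General} applies to every metric in the table below.
The first row is the family from \cite{OO19}, where
$h:\mathbb{N}\to(1,2)$ is strictly increasing and $H=\lim_nh(n)\le2$.
The other six rows are the metrics of \cite[Remark 10]{CJ17}.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|l|l}
d(k,n),\ k<n & c_n & r_n\\ \hline
h(k) & h(n)-\frac H2 & H-h(n)\\
k+n-\frac1k & n-\frac1n & \frac1n\\
2-\frac1k & 1-\frac1n & \frac1n\\
2-\frac1k+\frac1n & 1-\frac1n & \frac2n\\
2-\frac1k-\frac1{2n} & 1-\frac1n & \frac1{2n}\\
1+\frac1n & \frac12 & \frac1n\\
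1+\frac1{2k}+\frac1n & \frac12+\frac1{2n} & \frac1{2n}
\end{array}
\]
\end{example}

\end{document}
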